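\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Go}{\operatorname{Go}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Hypersurfaces of high dimension with many nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Introduction}\end{center}

Three threefolds in $\PP^4$ are famous for their ordinary double points (nodes): the Segre cubic with 10, the Burkhardt quartic with 45, and van Straten's quintic with 130 \cite{vS}. They belong to Arnold's problem, which asks for the largest number $\mu_n(d)$ of nodes on a complex hypersurface of degree $d$ in $\PP^n$ with no other singularities. Varchenko \cite{Va} proved that $\mu_n(d)$ is at most Arnold's number
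$$\Ar_n(d)=\#\Big\{(k_0,\ldots,k_n)\in\{1,\ldots,d-1\}^{n+1}\ \Big|\ \sum k_i=\lfloor nd/2\rfloor+1\Big\}.$$
In this paper the degree is fixed and the dimension grows. We measure a construction by the lower bound it gives for
$$\alpha_d:=\liminf_{n\to\infty}\frac{\mu_n(d)}{\Ar_n(d)}\ \leq\ 1 .$$
The best series of examples in the literature are, to our knowledge, the following.
\begin{itemize}
\item Kalker's cubics \cite{Ka} attain Arnold's number in every dimension, so $\alpha_3=1$.
\item Goryunov's quartics \cite{Go}, invariant under the Weyl group of type $B_{n+1}$, have $\Go_n=\max_k 2^{k-1}\binom{n+1}{k}$ nodes. They give $\alpha_4\geq\sqrt3/2$.
\item For $d\geq5$ there are Chmutov's sums of Chebyshev polynomials \cite[p.~419]{AGV}, whose number of nodes we denote by $\Ch_n(d)$. Labs \cite{La} improved on them by summing folding polynomials of type $B_2$. For large $n$ this gains a factor smaller than $d/(d-1)$ (Proposition \ref{B2}).
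\end{itemize}
There are also good examples in single dimensions, such as the quintic in $\PP^8$ of Schmidt, Labs and van Straten \cite{SLS}.

We improve the lower bound for $\alpha_d$ in every degree $d\geq5$. The series of Chmutov and Labs are sums of polynomials in separate variables on affine space. We form such sums on an affine {\em quadric}, where a polynomial of the same degree has more critical points, and show that all the additional ones can be put to use.

\begin{theorem}[Corollary \ref{main}]
For fixed $d\geq3$ and $n\to\infty$,
$$\mu_n(d)\ \geq\ \Big(1+\frac1{d-1}+\frac1{(d-1)^2}-o(1)\Big)\Ch_n(d).$$
\end{theorem}
In degree six a very simple equation does better still.
\begin{theorem}[Corollary \ref{sextic}]
The sextic
$$x_0^6+\cdots+x_n^6=(x_0^2+\cdots+x_n^2)^3$$
has only nodes as singularities, and their number is asymptotic to $\sqrt{5/8}\,\Ar_n(6)$.
\end{theorem}
The calculation for the sextic also applies in degree four, with the following consequence.
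\begin{theorem}[Corollary \ref{quartic}]
For every $n\geq6$ we have $\mu_n(4)>\Go_n$.
\end{theorem}

The resulting constants are listed in Table \ref{constants}. These are lower bounds only, and we do not determine $\alpha_d$ for any $d\geq4$. The gain in the first theorem tends to 1 as $d$ grows, and the gain for quartics does not change the constant $\sqrt3/2$.

\begin{table}[ht]
\caption{\label{constants}Lower bounds for $\alpha_d$, rounded down}
$$\begin{array}{|l|c|c|c|c|}\hline
d&5&6&7&8\\ \hline\hline
\text{sums of Chebyshev polynomials}&0.559&0.577&0.569&0.577\\ \hline
\text{sums of folding polynomials of type }B_2&0.659&0.637&0.628&0.619\\ \hline
\text{this paper}&0.733&0.790&0.679&0.671\\ \hline
\end{array}$$
\end{table}

Two ideas are borrowed. Adding functions with few critical values is the method of Chmutov and Givental (\cite{AGV}, \cite{Ch}). The hypersurfaces of the last section are modelled on Goryunov's quartic, which occurs among them. Part I contains the asymptotics of the known series, and the new ones are constructed in Part II. First we fix notation for the polynomials used in both.

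\begin{center}{\bf Dickson polynomials}\end{center}

Throughout, $d\geq3$. The {\em Dickson polynomial} $D(z,q)$ of degree $d$ is defined by $D(x+y,xy)=x^d+y^d$. It is homogeneous of degree $d$ when $z$ has weight 1 and $q$ has weight 2, and
\begin{equation}\label{expansion}
D(z,q)\equiv z^d-d\,q\,z^{d-2}\pmod{q^2}.
\end{equation}
The monic Chebyshev polynomial is $T(z)=D(z,1)$. From $T(2\cos\theta)=2\cos d\theta$ one sees that $T$ has simple zeros and $d-1$ nondegenerate critical points $2\cos(k\pi/d)$, $0<k<d$, with values $2(-1)^k$. In particular
\begin{equation}\label{root}
T'(x+x^{-1})=0\quad\Longrightarrow\quad x^{2d}=1 .
\end{equation}
The critical values $+2$ and $-2$ occur
$$a=\lfloor (d-1)/2\rfloor\quad\text{and}\quad b=\lfloor d/2\rfloor$$
times, respectively. We put $\sigma^2=ab/(d-1)^2$. The coefficient of $t^k$ in a Laurent polynomial $p$ is written $[t^k]\,p$.

\part{The classical series}

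\section{Arnold's number}
\subsection{Coefficients of large powers}
Let $p=\sum p_kt^k$ be a Laurent polynomial with nonnegative coefficients, two consecutive ones being nonzero. Its {\em mean} $M$ and {\em variance} $V$ are those of the probability distribution $p_k/p(1)$ on the integers. We need the following standard form of the local limit theorem.

\begin{lemma}\label{llt}
Let $g\neq0$ be a Laurent polynomial with nonnegative coefficients, and set $L_N=g(1)\,p(1)^N/\sqrt{2\pi VN}$. As $N\to\infty$:
\begin{itemize}
\item[i)] if $k_N$ are integers with $k_N-NM$ bounded, then $[t^{k_N}]\,gp^N\sim L_N$;
\item[ii)] all coefficients of all the products $g(t)\,p(t)^{j}\,p(t^{-1})^{N-j}$, $0\leq j\leq N$, are at most $(1+o(1))L_N$.
\end{itemize}
\end{lemma}
\pf Put $\psi(\theta)=e^{-iM\theta}p(e^{i\theta})/p(1)=1-V\theta^2/2+O(\theta^3)$. Because of the two consecutive coefficients, $|\psi(\theta)|<1$ for $0<|\theta|\leq\pi$. Hence $|\psi(\theta)|\leq e^{-\delta\theta^2}$ on $[-\pi,\pi]$ for some $\delta>0$. Now
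$$[t^k]\,gp^N=\frac{p(1)^N}{2\pi}\int_{-\pi}^{\pi}g(e^{i\theta})\,\psi(\theta)^Ne^{-i(k-NM)\theta}\,d\theta .$$
Substitute $\theta=y/\sqrt N$. For $k=k_N$, dominated convergence shows that $\sqrt N$ times the integral tends to $g(1)\int_{-\infty}^{\infty} e^{-Vy^2/2}dy=g(1)\sqrt{2\pi/V}$. This is i). Every coefficient in ii) is at most $\frac1{2\pi}g(1)p(1)^N\int_{-\pi}^{\pi}|\psi|^N d\theta$, and the same substitution applies. \qed

\subsection{The upper bound}
The number $\Ar_n(d)$ is the coefficient of $t^{\lfloor nd/2\rfloor+1}$ in $(t+\cdots+t^{d-1})^{n+1}$. The polynomial in parentheses has mean $d/2$ and variance $d(d-2)/12$. By Lemma \ref{llt},
\begin{equation}\label{arnold}
\Ar_n(d)\sim(d-1)^{n+1}\sqrt{\frac{6}{\pi\,d(d-2)\,n}} .
\end{equation}

\section{Sums in separate variables}
\subsection{Chmutov's hypersurfaces}
The closure in $\PP^n$ of $T(z_1)+\cdots+T(z_n)=\text{const}$ is smooth at infinity. Its singularities are nodes, situated at those of its points where every $z_j$ is critical for $T$ (see also \cite{DS}). For the best constant their number is $\Ch_n(d)=\max_k\,[t^k](b+at)^n$. Since $b+at$ has variance $\sigma^2$,
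\begin{equation}\label{chmutov}
\Ch_n(d)\sim\frac{(d-1)^n}{\sqrt{2\pi\sigma^2n}}\sim\gamma_d\Ar_n(d),\qquad
\gamma_d=\begin{cases}\dfrac1{\sqrt3},&d\text{ even},\\[3mm]
\dfrac{\sqrt{d(d-2)}}{\sqrt3\,(d-1)},&d\text{ odd}.\end{cases}
\end{equation}

\subsection{The folding polynomial of type $B_2$}
Up to normalisation this is the product of $d$ lines, no two of them parallel,
$$B(u,v)=\prod_{T(\xi)=0}(v-\xi u+\xi^2),\qquad\text{so that}\qquad B(x+y,xy)=T(x)T(y).$$
Consider the closure in $\PP^n$ of a level set of a sum of $\lfloor n/2\rfloor$ terms $\pm B$ in separate variables, plus a nonzero multiple of $T$ in the last variable if $n$ is odd. It is smooth at infinity. The next statement serves only for comparison.

\begin{proposition}\label{B2}
Such a hypersurface has at most $(\beta_d+o(1))\Ch_n(d)$ nodes, where
$$\beta_d^2=\frac{2\sigma^2}{V},\qquad V=\frac{d-2}{2(d-1)}-\frac{a^2}{(d-1)^4}.$$
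For $d\geq5$ we have $\beta_d<d/(d-1)$.
\end{proposition}
\pf For $x\neq y$ the point $(x+y,xy)$ is critical for $B$ exactly when $x,y$ are both zeros of $T$ or both zeros of $T'$. A critical point with $x=y$ would require $TT'=TT''-T'^2=0$ at $x$, which is impossible. So the critical values of $B/4$ are counted by the exponents of
$$p(t)=\Big(\binom a2+\binom b2\Big)t+\binom d2+ab\,t^{-1}.$$
Here $p(1)=(d-1)^2$, the mean is $-a/(d-1)^2$ and the variance is $V$. Apply Lemma \ref{llt}, ii) with $N=\lfloor n/2\rfloor$, for odd $n$ once for each critical point of $T$, and compare with (\ref{chmutov}). This gives the first claim. Now let $x=1/(d-1)\leq1/4$. Then $4\sigma^2\leq1$ and $2V\geq1-x-x^2/2$, so
$$(1+x)^2\beta_d^{-2}\ \geq\ 1+x-\tfrac32x^2-2x^3-\tfrac12x^4\ >\ 1 .$$
\qed

\part{Sums on a quadric}

\section{The affine quadric}
\subsection{A double cover}
Let $q\neq0$ be a quadratic form on $\CC^{n+1}$. The affine quadric $Y=\{q=1\}$ is smooth, and $Y\to\PP^n\setminus\{q=0\}$ is an \'etale double cover. The inverse image of a hypersurface $\{F=0\}$ is the zero scheme of the function $F|_Y$. Hence we have

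\begin{lemma}\label{cover}
The singular points of $\{F=0\}$ outside $\{q=0\}$ correspond to the pairs $\pm P$ of critical points of $F|_Y$ with value zero. Nodes correspond to nondegenerate critical points.\qed
\end{lemma}

\begin{definition}
\rm A regular function $G$ on a smooth variety is {\em admissible} if its critical points are nondegenerate and its critical values are even integers. Its {\em counting polynomial} is $\sum_P t^{G(P)/2}$, summed over the critical points $P$.
\end{definition}
If $G_1$ and $G_2$ are admissible, so is $G_1+G_2$ on the product of their domains, and the counting polynomials multiply. The polynomial $T$ is admissible, with counting polynomial
$$f(t)=at+bt^{-1}.$$

\subsection{The conic}
The simplest case already improves on Chmutov's count. Here and below $c$ is an integer, with $c=0$ if $d$ is odd, so that $c\,q^{d/2}$ is always a polynomial.

\begin{proposition}\label{conic}
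The hypersurface
$$u^d+v^d+\sum_{j=1}^{n-1}D(z_j,uv)=2c\,(uv)^{d/2}$$
in $\PP^n$ has exactly $\frac d2\,[t^c]\,(t+t^{-1})f(t)^{n-1}$ singular points, all of them nodes.
\end{proposition}
\pf At a singular point with $uv=0$, the derivative in $z_j$ gives $z_j=0$ by (\ref{expansion}). Then $u^d+v^d=0$, so all coordinates vanish, which is absurd. On the conic $uv=1$ the function $u^d+u^{-d}$ is admissible, with counting polynomial $d(t+t^{-1})$. Now apply Lemma \ref{cover} with $q=uv$. \qed

For $d$ odd and $n$ even this number is exactly $\frac d{d-1}\Ch_n(d)$. For instance, we get a quintic in $\PP^6$ with 1600 nodes. For $n=3$ and $d$ even, the choice $c=-1$ gives $d^2(3d-4)/8$ nodes, a number known for surfaces since Kreiss \cite{Kr}.

\subsection{The quadric surface}
The next step needs an admissible function on
$$Y_0=\{uv+w^2=1\}\subset\CC^3.$$
This surface is a double cover of the $(u,v)$-plane, branched along the conic $C=\{uv=1\}$. We choose two coordinates on the plane such that a sum of Chebyshev polynomials in them restricts on $C$ to a binomial. Set
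$$\zeta=e^{2\pi i/(3d)},\qquad \rho=\zeta^d=e^{2\pi i/3},\qquad s_1=u+v,\qquad s_2=\zeta u+\zeta^{-1}v .$$
The forms $s_1,s_2$ are linearly independent.

\begin{proposition}\label{surface}
The function $G=2T(s_1)+2T(s_2)$ on $Y_0$ is admissible, with counting polynomial
$$h(t)=2f(t^2)^2+d\,(t^2+t^{-2}).$$
In particular it has $h(1)=2(d^2-d+1)$ critical points.
\end{proposition}
\pf Write $g$ for the same expression, viewed as a function on the plane. It is admissible, with counting polynomial $f(t^2)^2$. On $C$ we have $s_1=u+u^{-1}$ and $s_2=\zeta u+(\zeta u)^{-1}$. By (\ref{root}), a critical point of $g$ lying on $C$ would satisfy $u^{2d}=(\zeta u)^{2d}=1$, whereas $\zeta^{2d}\neq1$. Therefore
\begin{equation}\label{off}
\text{the differential of $g$ vanishes at no point of $C$.}
\end{equation}
So each critical point of $g$ has two inverse images on $Y_0$, both nondegenerate. These are all the critical points of $G$ with $w\neq0$, and they contribute $2f(t^2)^2$.

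Near $C$ take $u$ and $y=1-uv$ as coordinates on the plane, and $(u,w)$ as coordinates on $Y_0$. Then $G=g(u,w^2)$. A point with $w=0$ is thus critical for $G$ exactly when it is critical for $g|_C$, and there the Hessian of $G$ is $\operatorname{diag}(g_{uu},2g_y)$. As $g_u=0$ at such a point, (\ref{off}) gives $g_y\neq0$. Since $1+\rho=-\rho^2$,
$$g|_C=2(1+\rho)u^d+2(1+\rho^{-1})u^{-d}=-2\big(\rho^2u^d+(\rho^2u^d)^{-1}\big).$$
The critical points of this function are the $2d$ solutions of $\rho^2u^d=\pm1$. They are nondegenerate, so $g_{uu}\neq0$, and the values are $\mp4$. This contributes $d(t^2+t^{-2})$. \qed

\section{The hypersurface ${\cal X}$}
\subsection{Definition}
Let $m=n-2\geq1$, and take coordinates $(u:v:w:z_1:\ldots:z_m)$ on $\PP^n$. Put $q=uv+w^2$, and keep $s_1,s_2$ and $c$ as above. Let $e=1$ if $m$ is even and $e=2$ if $m$ is odd. We define ${\cal X}={\cal X}(n,d,c)$ by the vanishing of the form of degree $d$
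\begin{equation}\label{F}
F=2D(s_1,q)+2D(s_2,q)+e\,D(z_1,q)+\sum_{j=2}^mD(z_j,q)-2c\,q^{d/2}.
\end{equation}
The coefficient $e$ serves only to adjust a parity.

\subsection{The singular points}
\begin{lemma}\label{infinity}
${\cal X}$ has no singular point on $\{q=0\}$.
\end{lemma}
\pf Consider a singular point with $q=0$. The last term of (\ref{F}) is zero or divisible by $q^2$, so it affects neither $F$ nor its differential there. By (\ref{expansion}), $\partial F/\partial z_j$ is a nonzero multiple of $z_j^{d-1}$ at the point. So all $z_j$ vanish, and $(u,v,w)\neq0$. As $d\geq3$, the vanishing of the differential of $F$ now reads
$$s_1^{d-1}\,{\rm d}s_1+s_2^{d-1}\,{\rm d}s_2-(s_1^{d-2}+s_2^{d-2})\,{\rm d}q=0 .$$
If $w\neq0$, the differentials ${\rm d}s_1,{\rm d}s_2,{\rm d}q$ are independent. Then $s_1=s_2=0$, so $u=v=0$ and $q=w^2\neq0$, a contradiction. If $w=0$, exactly one of $u,v$ is zero. Then
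$$F=2(1+\rho)u^d+2(1+\rho^{-1})v^d\neq0,$$
and the point is not on ${\cal X}$. \qed

\begin{theorem}\label{count}
All singular points of ${\cal X}(n,d,c)$ are nodes, and their number is
$$\tfrac12\,[t^c]\ h(t)\,f(t^e)\,f(t)^{m-1}.$$
\end{theorem}
\pf The quadric $Y=\{q=1\}$ is $Y_0\times\CC^m$, and
$$F|_Y+2c=G+e\,T(z_1)+T(z_2)+\cdots+T(z_m).$$
By Proposition \ref{surface} the right-hand side is admissible, with counting polynomial $h(t)f(t^e)f(t)^{m-1}$. The theorem follows from Lemmas \ref{cover} and \ref{infinity}. \qed

\subsection{Large dimension}
\begin{corollary}\label{main}
Fix $d\geq3$, and let $c$ be an even integer nearest to $m(a-b)/(d-1)$. As $n\to\infty$, the number of nodes of ${\cal X}(n,d,c)$ is asymptotic to
$$\frac{d^2-d+1}{(d-1)^2}\,\Ch_n(d)=\Big(1+\frac1{d-1}+\frac1{(d-1)^2}\Big)\Ch_n(d).$$
Consequently $\alpha_d\geq\gamma_d\,(d^2-d+1)/(d-1)^2$.
\end{corollary}
\pf For odd $d$ we have $a=b$, so $c=0$, as required. Put $\tau=t^2$. Then $t^eh(t)f(t^e)$ is a Laurent polynomial $g_e(\tau)$ with nonnegative coefficients, and $g_e(1)=2(d^2-d+1)(d-1)$. Also $f(t)=t^{-1}(b+a\tau)$. The number in Theorem \ref{count} is therefore
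$$\tfrac12\,[\tau^k]\ g_e(\tau)\,(b+a\tau)^{m-1},\qquad k=\tfrac12(c+e+m-1).$$
By the choice of $e$ and $c$, $k$ is an integer and $k=(m-1)\,a/(d-1)+O(1)$. The polynomial $b+a\tau$ has mean $a/(d-1)$ and variance $\sigma^2$. Lemma \ref{llt}, i), applied to each of $g_1$ and $g_2$, shows that our number is asymptotic to
$$\frac{(d^2-d+1)(d-1)^{n-2}}{\sqrt{2\pi\sigma^2n}} .$$
Now compare with (\ref{chmutov}). \qed

By Proposition \ref{B2}, for every $d\geq5$ this exceeds what the sums of type $B_2$ can give.

\subsection{A problem}
The conic and the quadric surface give two partial sums of the geometric series $\sum_{j\geq0}(d-1)^{-j}=(d-1)/(d-2)$. For $d=3$ and $d=4$, the full sum multiplied by $\gamma_d$ is $1$ and $\sqrt3/2$, the constants of Kalker and Goryunov. In degree six this value is exceeded, as the next section shows.
\begin{problem}
\rm Is $\alpha_d\geq\gamma_d\,(d-1)/(d-2)$ for every $d$?
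\end{problem}

\section{Sextics and quartics}
\subsection{Power sums}
In degrees four and six we can let the quadric involve all the variables. Let $k$ be a nonzero integer, choose signs $\varepsilon_0,\ldots,\varepsilon_n\in\{\pm1\}$, and set
\begin{equation}\label{power}
q=\frac1k\sum_{i=0}^n\varepsilon_ix_i^2,\qquad F=\sum_{i=0}^n\varepsilon_ix_i^d-k\,q^{d/2},\qquad d\in\{4,6\}.
\end{equation}
Goryunov's quartics are the case $d=4$ with all $\varepsilon_i=1$.

\begin{proposition}\label{powersum}
All singular points of $\{F=0\}\subset\PP^n$ are nodes. Their number is
$$\tfrac12\,[t^k]\prod_{i=0}^n(1+2t^{\varepsilon_i})\quad\text{for }d=4,\qquad
\tfrac12\,[t^k]\,(2t^{-1}+1+2t)^{n+1}\quad\text{for }d=6.$$
\end{proposition}
\pf By Euler's relation the singular points are the common zeros of
$$\partial F/\partial x_i=d\,\varepsilon_ix_i\,(x_i^{d-2}-q^{d/2-1}).$$
If $q=0$, these force $x=0$. So the singular points are the pairs $\pm x$ with
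$$x_i^{d-1}=x_i\ \text{ for all }i,\qquad \sum\varepsilon_ix_i^2=k.$$
For $d=4$ the three possible values of $x_i$ have squares $0,1,1$. For $d=6$ the five possible values have squares $0,1,1,-1,-1$. This gives the stated numbers. At such a point
$$\frac1d\,\frac{\partial^2F}{\partial x_i\partial x_j}=\varepsilon_i\big((d-1)x_i^{d-2}-1\big)\delta_{ij}-\frac{d-2}k\,\varepsilon_ix_i\,\varepsilon_jx_j .$$
The first term is a diagonal matrix with entries $-\varepsilon_i$ or $(d-2)\varepsilon_i$, so it is invertible. The second has rank one. Hence the Hessian has rank at least $n$. Its kernel contains $x$, so it is nondegenerate on $\CC^{n+1}/\CC x$, and the point is a node. \qed

\subsection{The sextic}
\begin{corollary}\label{sextic}
The sextic $\sum x_i^6=(\sum x_i^2)^3$ in $\PP^n$ has only nodes, and their number is asymptotic to $\sqrt{5/8}\,\Ar_n(6)$. Hence $\alpha_6\geq\sqrt{5/8}$.
\end{corollary}
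\pf This is (\ref{power}) with $k=1$ and all $\varepsilon_i=1$. The polynomial $2t^{-1}+1+2t$ has mean $0$ and variance $4/5$. By Lemma \ref{llt} the number of nodes is asymptotic to $\frac12\,5^{n+1}/\sqrt{8\pi n/5}$. By (\ref{arnold}), $\Ar_n(6)\sim5^{n+1}/\sqrt{4\pi n}$. \qed

Asymptotically this is $\sqrt{15/8}\approx1.37$ times Chmutov's number. Table \ref{sextics} gives the first values.

\begin{table}[ht]
\caption{\label{sextics}Nodes on sextics in $\PP^n$}
$$\begin{array}{|l|r|r|r|r|}\hline
n&4&5&6&7\\ \hline\hline
\Ch_n(6)&216&1080&4860&22680\\ \hline
\text{Proposition \ref{conic}}&270&1296&5670&27540\\ \hline
\text{Corollary \ref{sextic}}&285&1206&6027&27560\\ \hline
\Ar_n(6)&320&1506&7140&34000\\ \hline
\end{array}$$
\end{table}

\subsection{The quartics}
\begin{corollary}\label{quartic}
For every $n\geq6$ there is a quartic in $\PP^n$ with more than $\Go_n$ nodes and no other singularities.
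\end{corollary}
\pf Since $n\geq6$, we can write $n+1=3j+2r$ with $r\in\{1,2,3\}$ and $j\geq1$. In (\ref{power}) take $k=2j$, with $r$ negative signs and $p=3j+r$ positive ones. By Proposition \ref{powersum} the number of nodes is
$$\nu=\tfrac12\,[t^{2j+r+1}]\ t\,(t+2)^r(1+2t)^p .$$
The coefficients of $(1+2t)^{n+1}$ attain their maximum at the exponent $\lfloor2(n+2)/3\rfloor=2j+r+1$. Therefore
$$2(\nu-\Go_n)=[t^{2j+r+1}]\ \big(t(t+2)^r-(1+2t)^r\big)(1+2t)^p .$$
For $r=1,2,3$ the first factor is $t^2-1$, $t^3-1$ and $t^4-2t^3+2t-1$, respectively. Put $c_l=2^l\binom pl$, so that $c_{l+1}/c_l=2(p-l)/(l+1)$. Then $2(\nu-\Go_n)$ has the following values.
\begin{itemize}
\item[i)] For $r=1$:
$$c_{2j}-c_{2j+2}=\frac{c_{2j}}{2j+1}.$$
\item[ii)] For $r=2$:
$$c_{2j}-c_{2j+3}=\frac{3\,c_{2j}}{(2j+1)(2j+3)}.$$
\item[iii)] For $r=3$, with $l=2j+2$:
\begin{align*}
c_{l-2}-2c_{l-1}&+2c_{l+1}-c_{l+2}\\
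&=c_l\Big(\frac{l(l-1)}{(l+2)(l+4)}-\frac{2l}{l+2}+\frac{2l}{l+1}-\frac{l(l-2)}{(l+1)(l+2)}\Big)\\
&=\frac{15\,l\,c_l}{(l+1)(l+2)(l+4)} .
\end{align*}
\end{itemize}
All three are positive. \qed

\begin{table}[ht]
\caption{\label{quartics}Nodes on quartics in $\PP^n$}
$$\begin{array}{|l|r|r|r|r|r|}\hline
n&6&7&8&9&10\\ \hline\hline
\Go_n&336&896&2688&7680&21120\\ \hline
\text{Corollary \ref{quartic}}&340&952&2718&7728&22080\\ \hline
\Ar_n(4)&357&1016&2907&8350&24068\\ \hline
\end{array}$$
\end{table}

The first values are in Table \ref{quartics}. Goryunov also considered quartics with symmetry of type $A_{n+1}$. In $\PP^7$ these reach 938 nodes, which is more than $\Go_7$ but less than the 952 found here.

\end{document}
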